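\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\begin{document}

\title{On the closures of images of affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorems of Chevalley and Tarski--Seidenberg, the image of an affine space under a morphism is constructible over an algebraically closed field and semialgebraic over $\R$. We prove that every constructible, respectively semialgebraic, set that lies between such an image and its closure is again the image of an affine space.

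In particular, a variety over an algebraically closed field of any characteristic admits a surjective morphism from an affine space if and only if it admits a dominant one. For an affine variety this means that its coordinate ring embeds in a polynomial ring. This answers Arzhantsev's problem of finding necessary and sufficient conditions for a variety to be an image of an affine space. We also solve his embedding problem: every variety is a closed subvariety of such an image.

Over $\R$, we show in addition that a polynomial image of dimension $d$ is always a polynomial image of $\R^{d+1}$. We determine the convex semialgebraic sets, and the complements of convex semialgebraic sets, that are polynomial images of some Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A polynomial parameterization usually misses some points of the set that it is meant to describe. The missing points may form varieties that contain no rational curves, and it is not clear that any other parameterization reaches all of them. Following Arzhantsev, we call a variety $X$ over an algebraically closed field an \emph{$A$-image} if there is a surjective morphism $\A^N\to X$ for some $N$. He posed the following two problems \cite[Problems 1 and 3]{a1}.

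\begin{prob}[Characterization]\label{p1}
\emph{Which conditions are necessary and sufficient for a variety to be an $A$-image?}
\end{prob}

\begin{prob}[Embedding]\label{p2}
\emph{Is every variety isomorphic to a closed subvariety of an $A$-image?}
\end{prob}

The real counterpart of Problem \ref{p1} goes back to Gamboa, who asked for a description of the images of polynomial maps $\R^m\to\R^n$ (see \cite[\S1]{fgu}). We call these sets \emph{polynomial images}.

\subsection{Algebraic setting}
The ground field $k$ is either algebraically closed or equal to $\R$. A \emph{variety} is a reduced separated scheme of finite type over $k$. It may be reducible and need not be quasi-projective. When $k$ is algebraically closed, we identify constructible sets with their sets of $k$-points. For subsets of $\R^n$, closure and density refer to the Euclidean topology. We write $D(h)$ for the locus where a function $h$ does not vanish.

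\subsection{State of the art for images of affine spaces}
An $A$-image is irreducible and unirational, and its invertible regular functions are constant. These conditions are not sufficient, even for smooth affine surfaces \cite[\S3]{a2}. In characteristic zero they are sufficient for toric varieties and for homogeneous spaces of connected linear algebraic groups \cite{a1}, for complete varieties \cite[Thm.1.7]{akz}, and for affine cones \cite[Thm.1]{a2}. The last two results rely on resolution of singularities, on Gromov ellipticity, and on Kusakabe's theorem that smooth subelliptic varieties are $A$-images \cite{ku}.

Bik, Draisma, Eggermont and Snowden \cite{bdes} have recently replaced dominant maps by surjective ones for infinite-dimensional $\mathbf{GL}$-varieties. Their source is the product of an affine space with an auxiliary irreducible variety of finite dimension. The difficulty in Problem \ref{p1} is that no such factor is allowed.

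Over $\R$, Fernando, Gamboa and Ueno determined the convex polyhedra, and the interiors of convex polyhedra, that are polynomial images \cite{fgu}. Complements of polyhedra are treated in \cite{fu}. The extension to all convex semialgebraic sets is raised in \cite[\S1]{fgu}, where the lack of general principles for producing polynomial images is also pointed out.

\subsection{Main results}

\subsubsection{Algebraically closed fields}
Here the characteristic is arbitrary.

\begin{mthm}[Filling in the closure]\label{closed}
Let $k$ be algebraically closed and let $T$ be a constructible subset of a variety $X$. If the image of some morphism $\A^m\to X$ is a dense subset of $T$, then $T$ is the image of a morphism $\A^N\to X$.
\end{mthm}

Thus the Zariski closure of the image of a polynomial map is itself the image of a polynomial map. This applies, for example, to the set of tensors of a given format and of border rank at most $r$. The answer to Problem \ref{p1} is the following.

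\begin{cor}[Characterization of $A$-images]\label{char}
For a variety $X$ over an algebraically closed field, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is an $A$-image.
\item[(ii)] There is a dominant morphism $\A^m\to X$ for some $m$.
\item[(iii)] There is a dominant morphism $\A^m\setminus B\to X$ for some $m$ and some closed subset $B\subset\A^m$ of codimension at least $2$.
\end{itemize}
In particular, an affine variety is an $A$-image if and only if its coordinate ring is isomorphic to a $k$-subalgebra of a polynomial ring. If $X'\to X$ is a proper birational morphism of irreducible varieties, then $X'$ is an $A$-image if and only if $X$ is.
\end{cor}

A complete unirational variety satisfies (iii). A unirational affine cone satisfies (ii): take $(x,z)\mapsto z\,h(x)$, where the tuple of polynomials $h$ parameterizes its projectivization. So the characterizations in \cite{akz,a2} hold in every characteristic. These cases also show that any answer to Problem \ref{p1} must contain the condition of unirationality. For affine surfaces the criterion can be expressed by curves alone.

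\begin{cor}[Affine surfaces]\label{surf}
An irreducible complex affine surface $X$, with arbitrary singularities, is an $A$-image if and only if any two of its points lie in the image of a morphism $\A^1\to X$.
\end{cor}

Problem \ref{p2} has an affirmative answer.

\begin{mthm}[Embedding]\label{emb}
Every variety over an algebraically closed field is isomorphic to a closed subvariety of an $A$-image.
\end{mthm}

\subsubsection{The real case}

\begin{mthm}[Semialgebraic sets]\label{real}
Let $T\subset\R^n$ be a semialgebraic set of dimension $d$. If some dense subset of $T$ is a polynomial image, then $T$ is the image of a polynomial map $\R^{d+1}\to\R^n$.
\end{mthm}

Hence the closure of a polynomial image is a polynomial image, and the least possible dimension of the source is always $d$ or $d+1$. Both values occur for every $d\geq1$ \cite[\S1]{fgu}.

\begin{cor}[Convex sets and their complements]\label{convex}
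Let $C\subset\R^n$ be a non-empty convex semialgebraic set.
\begin{itemize}
\item[(i)] $C$ is a polynomial image if and only if every linear form that is bounded on $C$ is constant on $C$.
\item[(ii)] $\R^n\setminus C$ is a polynomial image if and only if it is non-empty and connected.
\end{itemize}
\end{cor}

We do not determine which of these sets are images of a Euclidean space of their own dimension.

\subsubsection{Method}
The points of the closure of the image of $f$ are limits of $f$ along Laurent arcs, and only finitely many coefficients of an arc matter. This is classical in the theory of border rank \cite{ll}. Enlarging an image by such limits, and finishing by Noetherian induction, is also the strategy of \cite{bdes}.

The arcs that we need are parameterized by a variety $W$ about which nothing is known. We realize an open subset of $W$ as a smooth closed hypersurface $\{\tau=0\}$ in an affine space, and substitute its equation $\tau$ for the parameter of the arcs. The coefficients are then interpolated by polynomials, to sufficiently high order along the hypersurface. The resulting map is defined on the whole affine space. It takes the prescribed limit values on the hypersurface, and old values of $f$ everywhere else.

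\subsection{Structure of the article}
Section \ref{s2} collects the facts that we need on arcs and hypersurfaces. Section \ref{s3} contains the interpolation argument (Lemma \ref{key}) and the proofs of Main Theorem \ref{closed} and its corollaries. Section \ref{s4} proves Main Theorem \ref{emb}. The real results are proved in Section \ref{s5}.

\section{Laurent arcs and hypersurface models}\label{s2}

\subsection{Limits along arcs}\label{arcs}
Let $f:\A^m\to X$ be a morphism of varieties, with $m\geq1$, and let $L$ be a field extension of $k$. Given $\sigma\in L((t))^m$, we say that $f(\sigma)$ \emph{tends to} $x\in X(L)$ if the morphism $f\circ\sigma:\Spec L((t))\to X$ extends to $\Spec L[[t]]$ and the extension restricts to $x$ at $t=0$.

Suppose that this is the case. Choose an affine open neighborhood $U\subset X$ of $x$ and a closed embedding $U\subset\A^n$, so that $x\in L^n$. The extension maps $\Spec L[[t]]$ into $U$. Hence there is $b\in k[y]:=k[y_1,\ldots,y_m]$ with $b(\sigma)\neq0$ and $D(b)\subset f^{-1}(U)$. After replacing $b$ by a power, we have $f=a/b$ on $D(b)$ for some $a\in k[y]^n$.

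Choose $p\geq0$ such that $s:=t^p\sigma\in L[[t]]^m$, and let $\delta$ bound the degrees of $a$ and $b$. The expressions
$$
a^*(y,t):=t^{p\delta}a(y/t^p),\qquad b^*(y,t):=t^{p\delta}b(y/t^p)
$$
are polynomial, with coefficients in $k$. Let $\beta t^\nu$ be the lowest term of $b^*(s,t)$, so $\nu\geq0$ and $\beta\in L^\times$. Then
\begin{equation}\label{jet}
b^*(s,t)\equiv\beta t^\nu,\qquad a^*(s,t)\equiv\beta t^\nu x\pmod{t^{\nu+1}}.
\end{equation}
Conversely, if $s\in L[[t]]^m$ satisfies \eqref{jet}, then $f(t^{-p}s)$ tends to $x$. Since \eqref{jet} depends only on $s$ modulo $t^{\nu+1}$, \emph{we may always assume that $s$ is polynomial in $t$}.

\begin{lem}[Selection of arcs]\label{select}
Let $f:\A^m\to X$ be dominant and let $z$ be a point of the scheme $X$, with residue field $\kappa(z)$.
\begin{itemize}
\item[(i)] There are a finite extension $L$ of $\kappa(z)$ and $\sigma\in L((t))^m$ such that $f(\sigma)$ tends to the $L$-point defined by $z$.
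\item[(ii)] If $X$ is smooth and $f$ is an open immersion, one can take $L=\kappa(z)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\Gamma\subset\PP^m\times X$ be the closure of the graph of $f$. It contains $\A^m$ as a dense open subset. The projection $\Gamma\to X$ is proper and dominant, hence surjective. Let $\Omega$ be an algebraic closure of $\kappa(z)$ and lift the $\Omega$-point $z$ to $\gamma\in\Gamma(\Omega)$. Choose an irreducible curve in $\Gamma_\Omega$ that passes through $\gamma$ and meets $\A^m_\Omega$. The completed local ring of its normalization at a point over $\gamma$ is $\Omega[[t]]$. This gives $\sigma\in\Omega((t))^m$ such that $f(\sigma)$ tends to $z$. After truncation, the coefficients of $\sigma$ lie in a finite extension of $\kappa(z)$.

(ii) Put $L=\kappa(z)$. The completed local ring of $X_L$ at the $L$-point $z$ is $L[[w_1,\ldots,w_m]]$. Near this point, the complement of $\A^m_L$ is contained in the zero set of a function with non-zero expansion. As $L$ is infinite, this expansion remains non-zero under the substitution $w=tv$ for a suitable $v\in L^m$. That substitution defines the arc.
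\end{proof}

\subsection{Closed hypersurfaces}
An irreducible variety is birational to a hypersurface. We need one that is both smooth and closed in affine space.

\begin{lem}\label{onegen}
Let $A\subset A'$ be rings, let $y\in A'$ be integral over $A$, and let $h\in A$ be invertible in $A'$. Then $A[y+1/h]=A[y,1/h]$.
\end{lem}
\begin{proof}
Put $z=y+1/h$. The element $1/h=z-y$ satisfies a monic equation over $A[z]$, say of degree $r$. Multiplying this equation by $h^{r-1}$ shows that $1/h\in A[z]$. Then also $y\in A[z]$.
\end{proof}

\begin{lem}[Hypersurface model]\label{hyp}
An irreducible variety $W$ of dimension $e$ has a dense open subset isomorphic to a smooth closed hypersurface of $\A^{e+1}$.
\end{lem}
\begin{proof}
Since $k$ is perfect, $k(W)=k(x)(y)$ for a transcendence basis $x=(x_1,\ldots,x_e)$ and an element $y$, which we may take integral over $k[x]$. The variety $W_0=\Spec k[x][y]$ is finite over $\A^e$ and has a smooth dense open subset in common with $W$. The complement of this subset in $W_0$ has dimension less than $e$, so it lies in $\{h=0\}$ for some non-zero $h\in k[x]$. Thus $\Spec k[x][y,1/h]$ is isomorphic to a smooth dense open subset of $W$. By Lemma \ref{onegen}, its coordinate ring has $e+1$ generators.
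\end{proof}

\section{Adding limit points to an image}\label{s3}

\subsection{Interpolation of a family of arcs}
The next lemma holds both for algebraically closed $k$ and for $k=\R$.

\begin{lem}[Adding a family of limits]\label{key}
Let $f:\A^m\to X$ and $\mu:W\to X$ be morphisms of varieties, where $W$ is irreducible with function field $L$. Suppose that $f(\sigma)$ tends to the $L$-point defined by $\mu$, for some $\sigma\in L((t))^m$. Then there are a dense open subset $H\subset W$ and a morphism $g:\A^N\to X$ such that:
\begin{itemize}
\item[(i)] $g(k^N)=f(k^m)\cup\mu(H(k))$.
\item[(ii)] $f=g\circ j$ for some morphism $j:\A^m\to\A^N$.
\end{itemize}
\end{lem}
\begin{proof}
We use the notation $U,a,b,p,\delta,s,\nu,\beta$ of \S\ref{arcs}, with $s\in L[t]^m$.

\step{Step 1. Choice of the hypersurface.}
Shrink $W$ so that $\mu(W)\subset U$ and so that $\beta$, $1/\beta$ and the coefficients of $s$ are regular on $W$. By Lemma \ref{hyp}, a dense open subset $H\subset W$ is a smooth closed hypersurface of some $\A^{e+1}$. Write $A=k[\A^{e+1}]$ and $k[H]=A/(\tau)$. We regard $\mu$ as an element of $k[H]^n$. Since $k[H]\subset L$, the congruences \eqref{jet} hold in $k[H][t]$, with $x=\mu$.

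\step{Step 2. Interpolation along $H$.}
As $H$ is smooth and affine, the projection $A/(\tau^{\nu+1})\to k[H]$ has a section $\rho$ that is a homomorphism of $k$-algebras. Extend it to
$$
\rho:k[H][t]/(t^{\nu+1})\longrightarrow A/(\tau^{\nu+1}),\qquad t\longmapsto\tau.
$$
Choose $S\in A^m$ representing $\rho(s)$. On $\A^N:=\A^{e+1}\times\A^m$, with coordinates $u$ on the second factor, define
$$
\Sigma:=S+\tau^{\nu+1}u\in A[u]^m.
$$
The polynomials $a^*$ and $b^*$ have coefficients in $k$, and $\Sigma\equiv S$ modulo $\tau^{\nu+1}$. Applying $\rho$ to \eqref{jet} therefore gives
\begin{equation}\label{div}
b^*(\Sigma,\tau)=\tau^\nu Q,\qquad a^*(\Sigma,\tau)=\tau^\nu P,
\end{equation}
where $Q\in A[u]$ and $P\in A[u]^n$ restrict on $H\times\A^m$ to $\beta$ and $\beta\mu$, respectively.

\step{Step 3. Construction of $g$.}
Since $\beta$ is invertible on $H$, the open sets $D(\tau)$ and $D(Q)$ cover $\A^N$. Consider the morphisms
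$$
g_1:=f(\Sigma/\tau^p):D(\tau)\to X,\qquad g_2:=P/Q:D(Q)\to\A^n.
$$
On $D(\tau Q)$ the function $b(\Sigma/\tau^p)=\tau^{\nu-p\delta}Q$ is invertible. So $g_1$ maps this set into $U$, and there it equals $g_2$ by \eqref{div}. As $D(\tau Q)$ is dense in $D(Q)$ and $U$ is closed in $\A^n$, the morphism $g_2$ takes its values in $U$. Hence $g_1$ and $g_2$ glue to a morphism $g:\A^N\to X$.

\step{Step 4. The image.}
On $H\times\A^m$ we have $g=\beta\mu/\beta=\mu$. The other $k$-points of $\A^N$ lie in $D(\tau)$ and are mapped into $f(k^m)$. Finally, choose $x_0\in k^{e+1}$ with $\tau(x_0)\neq0$. The map $\alpha(u)=\Sigma(x_0,u)/\tau(x_0)^p$ is an affine automorphism of $\A^m$, and $j(y)=(x_0,\alpha^{-1}(y))$ satisfies $g\circ j=f$. This proves (ii) and completes the proof of (i).
\end{proof}

\subsection{Proof of Main Theorem \ref{closed}}
Replace $X$ by the closure of $T$. Consider all dominant morphisms $f:\A^m\to X$ with image in $T$, for all $m\geq1$. Since $X$ is Noetherian, we can choose one for which the closure $Z$ of $T\setminus f(k^m)$ is minimal. Suppose that $Z\neq\varnothing$.

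The constructible set $T\setminus f(k^m)$ contains a non-empty irreducible open subset $Z_0$ of $Z$. Apply Lemma \ref{select}(i) to the generic point of $Z_0$. We obtain an arc over a finite extension $L$ of $k(Z_0)$. Let $\mu:W\to Z_0$ be the normalization of $Z_0$ in $L$. Lemma \ref{key} provides a morphism $g:\A^N\to X$ with
$$
g(k^N)=f(k^m)\cup\mu(H(k))\subset T.
$$
As $H\to Z_0$ is dominant, its image contains a non-empty open subset $O$ of $Z$. Then $T\setminus g(k^N)\subset Z\setminus O$, which contradicts minimality. Thus $f(k^m)=T$.\qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{char}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial, and (ii)$\Rightarrow$(i) is Main Theorem \ref{closed} with $T=X$.

For (iii)$\Rightarrow$(ii) it suffices to find a dominant morphism $\A^m\to\A^m\setminus B$. We recall the argument with shears, due to Gromov and Winkelmann \cite{gr,w}. Since $\dim B\leq m-2$, for each $i$ there is a non-zero polynomial $h_i$ that vanishes on $B$ and does not involve $x_i$. The automorphisms $\theta_{i,t}(x)=x+t\,h_i(x)e_i$, where $e_i$ is the $i$th basis vector, fix $B$ pointwise. Hence they preserve its complement. Choose a point $x_0$ at which no $h_i$ vanishes. The morphism
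$$
(t_1,\ldots,t_m)\longmapsto(\theta_{m,t_m}\circ\cdots\circ\theta_{1,t_1})(x_0)
$$
avoids $B$. It is dominant because its differential at the origin is diagonal, with entries $h_i(x_0)$.

The assertion on affine varieties restates (ii). If $X'\to X$ is proper and birational, it is surjective, so $X$ is an $A$-image when $X'$ is. Conversely, a dominant morphism $\A^m\to X$ lifts to a dominant rational map to $X'$. By the valuative criterion of properness, the lift is defined outside a subset of codimension at least $2$. So $X'$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{surf}]
The condition is necessary because any two points of $\A^N$ lie on a line. Assume that it holds. Embed $X$ in $\A^n$ and let $X'\to X$ be a resolution of singularities.

The non-constant polynomial curves in $X$ form countably many algebraic families, and they cover $X$. Since $\C$ is uncountable, there is a dominant morphism $V_0\times\A^1\to X$ with $V_0$ a smooth curve. It lifts to $X'$ after shrinking $V_0$. Hence $X'$ has logarithmic Kodaira dimension $-\infty$. Its boundary in a smooth completion is connected, because $X$ is an affine surface. By the theorem of Miyanishi, Sugie, Fujita and Russell \cite[Ch.2, \S2]{mi}, a smooth surface with these two properties contains an open subset $V\times\A^1$, where $V$ is an affine curve. Let $\varphi:V\times\A^1\to X$ be the induced morphism.

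Choose two points of $V\times\A^1$, with different projections to $V$, in the open set on which $X'\to X$ is an isomorphism. A polynomial curve $\gamma:\A^1\to X$ through their images lifts to $X'$. On a non-empty open set $D(h)\subset\A^1$ the lift has the form $(c_1,c_2):D(h)\to V\times\A^1$, with $c_1$ non-constant. Since $\varphi$ is polynomial in its second variable,
$$
\varphi\big(c_1(t),c_2(t)+h(t)^Mv\big)=\gamma(t)+\sum_{i=1}^{r}\psi_i(t)h(t)^{Mi}v^i,
$$
where $r$ and $\psi_i\in\C[t,1/h]^n$ do not depend on $M$. For large $M$ this is polynomial in $(t,v)$ and defines a dominant morphism $\A^2\to X$. Now apply Corollary \ref{char}.
\end{proof}

\section{Embedding varieties in images of affine spaces}\label{s4}

To prove Main Theorem \ref{emb}, we cut a variety into affine pieces, place the pieces in an affine space, and glue them together again. The resulting scheme need not be of finite type. Passing to a scheme of finite type may destroy the surjectivity of the map from the affine space, and Corollary \ref{char} restores it.

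\subsection{Pinching and approximation}
We use two known results.
\begin{itemize}
\item[(P)] Let $P\to B'$ be a surjective ring homomorphism and let $B\to B'$ be any ring homomorphism. Then $\Spec(P\times_{B'}B)$ is the pushout of $\Spec P\leftarrow\Spec B'\to\Spec B$ in the category of ringed spaces \cite[Thm.5.1]{fe}.
\item[(A)] A quasi-compact separated $k$-scheme is the limit of a directed inverse system of separated $k$-schemes of finite type, with affine transition morphisms \cite[C.7 and C.9]{tt}.
\end{itemize}

\subsection{Proof of Main Theorem \ref{emb}}
Let $U_1,\ldots,U_r$ be non-empty affine open sets that cover the variety $X$.

\step{Step 1. Pinching an affine space.}
By Noetherian induction, partition $X$ into finitely many affine locally closed subvarieties such that each $U_i$ is a union of some of them. Let $Y$ be the disjoint union of these pieces and let $\pi:Y\to X$ be the natural bijective morphism. Each $Y_i:=\pi^{-1}(U_i)$ is open and closed in the affine variety $Y$.

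Embed $Y$ as a proper closed subvariety of $\A^N=\Spec P$, with ideal $I$. Choose $G_i\in P$ restricting on $Y$ to the characteristic function of $Y_i$. Extend the list $G_1,\ldots,G_r$ by finitely many non-zero generators of $I$, and put $U_i=Y_i=\varnothing$ for the new indices. The sets $D(G_i)$ now cover $\A^N$, and $D(G_i)\cap Y=Y_i$ for all $i$.

Let $\widehat X$ be the pushout of $\A^N\leftarrow Y\to X$ in ringed spaces. The image $\widehat U_i$ of $D(G_i)\sqcup U_i$ in $\widehat X$ has preimages $D(G_i)$ in $\A^N$ and $U_i$ in $X$. It is therefore open, and it is the pushout of $D(G_i)\leftarrow Y_i\to U_i$. Put $P_i=P[1/G_i]$ and $I_i=IP_i$. The map $k[U_i]\to k[Y_i]$ is injective, because $X$ is reduced and $\pi$ is surjective. By (P),
$$
\widehat U_i=\Spec A_i,\qquad A_i:=\{F\in P_i:\ F|_{Y_i}\in k[U_i]\},\qquad A_i/I_i=k[U_i].
$$
So $\widehat X$ is a quasi-compact $k$-scheme, $\A^N\to\widehat X$ is a morphism of schemes, and $X\to\widehat X$ is a closed immersion.

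\step{Step 2. The scheme $\widehat X$ is separated.}
The same description applies to the pair $(G_iG_j,\,U_i\cap U_j)$. It gives $\widehat U_i\cap\widehat U_j=\Spec A_{ij}$, where $I_{ij}\subset A_{ij}\subset P_{ij}$ are defined as above. We must show that $A_{ij}=A_iA_j$. Here a product of two additive subgroups of $\Frac P$ denotes the set of finite sums of products of their elements.

Since $X$ is separated, $A_{ij}/I_{ij}=k[U_i\cap U_j]$ is generated by $k[U_i]$ and $k[U_j]$. So it suffices to prove that $I_{ij}\subset A_iA_j$. Again because $X$ is separated, the morphism
$$
Y_i\cap Y_j=Y_i\times_XU_j\longrightarrow Y_i\times U_j
$$
is a closed immersion. This means that $P_{ij}=P_iA_j+I_{ij}$. Multiplying by $I$ gives
$$
I_{ij}=I_iA_j+I^2P_{ij}=I_iA_j+I_iI_j\subset A_iA_j.
$$

\step{Step 3. Passage to a variety.}
Write $\widehat X=\varprojlim X_\lambda$ as in (A). We claim that $X\to X_\lambda$ is a closed immersion for large $\lambda$. Fix a finite affine open cover of one of the $X_\lambda$. For a member of this cover, let $\Spec R_\lambda$, $\Spec\widehat R$ and $\Spec R$ be its preimages in the later $X_\lambda$, in $\widehat X$ and in $X$. The map $\widehat R=\varinjlim R_\lambda\to R$ is surjective and $R$ is a finitely generated $k$-algebra. Hence $R_\lambda\to R$ is surjective for large $\lambda$, which proves the claim.

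Fix such a $\lambda$. Let $X'$ be the closure of the image of $\A^N\to X_\lambda$, with its reduced structure. It is a variety dominated by $\A^N$, hence an $A$-image by Corollary \ref{char}. The image of $Y$ in $X_\lambda$ is $X$, and $X$ is reduced. So $X$ is a closed subvariety of $X'$.\qed

\section{Polynomial images of Euclidean spaces}\label{s5}

In this section $k=\R$. We use the fact that every semialgebraic set is a linear projection of a real algebraic set \cite{mo}.

\subsection{The dimension of the source}

\begin{lem}\label{strata}
Let $W$ be an affine variety of dimension $d$. There are a closed subvariety $W'\subset\A^{d+1}$ and a morphism $W'\to W$ that is bijective on real points.
\end{lem}
\begin{proof}
Take a finite morphism $\pi:W\to\A^d$. Let $B$ be an irreducible component of $\pi(W)$ and put $A=\R[B]$. Choose a polynomial $h$ that vanishes on the other components but not on $B$, and let $W_1=\pi^{-1}(D(h))$. Then $A\subset\R[W_1]$, and $\R[W_1]$ is finite over $A[1/h]$.

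The algebra $\R[W_1]\otimes_A\Frac A$ is finite and reduced over a field of characteristic zero, so it has a single generator $y$. After clearing denominators, $y$ comes from $\R[W]$ and is therefore integral over $A$. Replacing $h$ by a multiple that is non-zero on $B$, we may assume that $\R[W_1]=A[y,1/h]$. By Lemma \ref{onegen}, the morphism $(\pi,y+1/h):W_1\to\A^{d+1}$ is a closed immersion. Its image lies over $D(h)$.

Repeat this with the closed subvariety $W\setminus W_1$ and the same $\pi$. Its image under $\pi$ is strictly smaller than $\pi(W)$ and lies in $\{h=0\}$. By Noetherian induction we obtain a finite partition of $W$ into locally closed subvarieties, and closed immersions of the pieces into $\A^{d+1}$ whose images are pairwise disjoint as schemes. The union $W'$ of these images is isomorphic to the disjoint union of the pieces.
\end{proof}

\subsection{Proof of Main Theorem \ref{real}}
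Let $f:\A^m\to\A^n$ be a polynomial map such that $f(\R^m)$ is a dense subset of $T$.

\step{Step 1. A variety of limit points.}
Let $Y$ be a resolution of singularities \cite{hi} of the closure of the graph of $f$ in $\PP^m\times\A^n$, chosen to be an isomorphism over the smooth locus. Then $Y$ is smooth, it contains $\A^m$ as a dense open subset, and $f$ extends to a proper morphism $Y\to\A^n$. The image of $Y(\R)$ in $\R^n$ is closed and contains $f(\R^m)$. Hence it contains $T$.

Choose a closed subvariety $V\subset\A^{n+l}$ such that $V(\R)$ projects onto $T$. Let $Z=(Y\times_{\A^n}V)_{\rm red}$ and let $\mu:Z\to\A^n$ be the natural morphism. Then
$$
\mu(Z(\R))=T.
$$
Let $z$ be any point of the scheme $Z$. Apply Lemma \ref{select}(ii) to its image in $Y$ and extend scalars to $\kappa(z)$. This gives $\sigma_z\in\kappa(z)((t))^m$ such that $f(\sigma_z)$ tends to $\mu(z)\in\kappa(z)^n$.

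\step{Step 2. Noetherian induction.}
Call a closed subset $Z'\subset Z$ \emph{admissible} if there are morphisms $g:\A^N\to\A^n$ and $j:\A^m\to\A^N$ such that
$$
f=g\circ j\qquad\text{and}\qquad\mu\big((Z\setminus Z')(\R)\big)\subset g(\R^N)\subset T.
$$
The set $Z$ is admissible, with $g=f$. Choose a minimal admissible set $Z'$, together with $g$ and $j$, and suppose that $Z'\neq\varnothing$.

Let $W$ be a non-empty irreducible open subset of $Z'$, with generic point $z$. Then $g(j(\sigma_z))=f(\sigma_z)$ tends to $\mu(z)$. By Lemma \ref{key}, $g$ factors through a polynomial map whose real image is $g(\R^N)\cup\mu(H(\R))$, where $H$ is dense and open in $W$. This image is contained in $T$. So $Z'\setminus H$ is admissible, a contradiction. Therefore $Z'=\varnothing$ and $g(\R^N)=T$.

\step{Step 3. Reduction to $\R^{d+1}$.}
By semialgebraic triviality \cite[Thm.9.3.2]{bcr}, there is a semialgebraic subset of $\R^N$ that $g$ maps bijectively onto $T$. Its Zariski closure $W\subset\A^N$ has dimension $d$ \cite[\S2.8]{bcr}, and $g(W(\R))=T$. Take $W'\subset\A^{d+1}$ as in Lemma \ref{strata}. Since $W'$ is closed, the morphism $W'\to W\subset\A^N$ extends to a polynomial map $\varphi:\A^{d+1}\to\A^N$. Then
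$$
T=g(W(\R))\subset g(\varphi(\R^{d+1}))\subset g(\R^N)=T,
$$
so $g\circ\varphi$ has image $T$.\qed

\subsection{Convex sets and their complements}
Equations that eliminate inequalities are used in \cite{fgu} to parameterize polyhedra. By Main Theorem \ref{real} we only need to reach a dense subset, and then this device takes a simple general form.

\begin{lem}\label{absorb}
Let $T\subset\R^n$ be semialgebraic and let $\Theta:\R^l\times\R\to\R^n$ be a polynomial map. Suppose that:
\begin{itemize}
\item[(a)] For each compact $K\subset\R^l$ there is $s_K$ with $\Theta(K\times[s_K,\infty))\subset T$.
\item[(b)] There is an open semialgebraic set $O\subset\R^l$ such that $\Theta(O\times[0,\infty))\subset T$ and $\Theta(O\times\{0\})$ is dense in $T$.
\end{itemize}
Then $T$ is a polynomial image.
\end{lem}
\begin{proof}
For $r\geq0$, let $\theta(r)$ be the infimum of the numbers $s_K\geq0$ that satisfy (a) for the ball $K=\{\|a\|\leq r\}$. The function $\theta$ is semialgebraic and non-decreasing, so it is bounded above by a polynomial \cite[\S2.6]{bcr}. Hence there is a polynomial $Q$ such that $\Theta(a,s)\in T$ whenever $s\geq Q(a)$.

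Choose a polynomial $P(a,w)$ whose real zero set projects onto $O$. On the closed semialgebraic set $\{(a,w):a\notin O\}$, the function $Q/P^2$ is continuous. By \cite[Prop.2.6.2]{bcr}, it is bounded there by an everywhere positive polynomial $M(a,w)$. Consider the polynomial map
$$
(a,w)\longmapsto\Theta\big(a,M(a,w)P(a,w)^2\big).
$$
Its values lie in $T$: for $a\in O$ because $MP^2\geq0$, and for $a\notin O$ because $MP^2\geq Q$. It maps $\{P=0\}$ onto $\Theta(O\times\{0\})$. So Main Theorem \ref{real} applies.
\end{proof}

We use standard facts on relative interiors and recession cones of convex sets \cite[\S6 and \S8]{ro}.

\begin{proof}[Proof of Corollary \ref{convex}]
(i) The condition is necessary because a bounded polynomial is constant. For the converse, we may assume that $C$ spans $\R^n$ affinely. We argue by induction on $n$, the case $n=0$ being trivial.

The interior $\Omega$ of $C$ is dense in $C$, so no non-zero linear form is bounded on $\Omega$. In particular $\Omega$ is unbounded. After a linear change of coordinates, $\Omega+se_n\subset\Omega$ for all $s\geq0$. The projection of $\Omega$ to $\R^{n-1}$ satisfies the induction hypothesis, so it is the image of a polynomial map $\varphi:\R^l\to\R^{n-1}$. Define
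$$
\Theta(u,y,s)=(\varphi(u),y+s),\qquad O=\{(u,y):(\varphi(u),y)\in\Omega\}.
$$
Condition (b) of Lemma \ref{absorb} holds for $T=C$. For each $(u,y)$ there is $s$ with $\Theta(u,y,s)\in\Omega$. This remains true in a neighborhood of $(u,y)$ and for all larger $s$. So (a) follows by compactness, and $C$ is a polynomial image.

(ii) The condition is clearly necessary. Assume that it holds, and let $F$ be the closure of $C$. As $F$ and $C$ have the same interior, $\R^n\setminus F$ is dense in $\R^n\setminus C$. In suitable linear coordinates, $F=F'\times\R^{n-r}$, where $r\geq1$ and $F'\subset\R^r$ is a closed convex set containing no line. By Main Theorem \ref{real}, it suffices to show that $T=\R^r\setminus F'$ is a polynomial image.

\step{Case 1. The set $F'$ is unbounded.}
Let $v\neq0$ be in its recession cone. Put $\Theta(x,s)=x-sv$ and $O=T$. If $x-sv\in F'$ with $s\geq0$, then $x\in F'$. This gives (b). If (a) failed, there would be points $x_i-s_iv\in F'$ with $x_i$ bounded and $s_i\to\infty$. Then $-v$ would also be in the recession cone, and $F'$ would contain a line. So Lemma \ref{absorb} applies.

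\step{Case 2. The set $F'$ is compact.}
If $r=1$, the relative interior of $F$, which lies in $C$, contains a hyperplane that disconnects $\R^n\setminus C$. So $r\geq2$. By \cite{fg}, there is then a polynomial map $v:\R^r\to\R^r$ with image $\R^r\setminus\{0\}$. Define
$$
\Theta(x,u,s)=x+s\,v(u),\qquad O=\{(x,u):\ x+s\,v(u)\notin F'\text{ for all }s\geq0\}.
$$
Since $F'$ is compact and $v$ has no zeros, (a) holds and $O$ is open. By separation, every point of $T$ is the origin of a ray that misses $F'$. Hence $\Theta(O\times\{0\})=T$, and Lemma \ref{absorb} applies again.
\end{proof}

\end{document}
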